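\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Random cubical complexes: a short proof]{The fundamental group of a random cubical complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Attach each square of the $n$-dimensional cube to its $1$-skeleton independently with probability $p$. Kahle, Paquette, and Rold\'an proved that $p=1/2$ is a sharp threshold both for homology vanishing and for simple connectivity of this complex. They deduced this from a stronger theorem: for $p>1-1/\sqrt2$, the fundamental group is with high probability free, of rank equal to the number of edges lying in no square.

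We prove that theorem by two union bounds and a collapse. The proof needs no isoperimetric inequality, no count of connected sets, and no iteration. It gives the hitting time statement directly, and it carries over to integer homology in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q^n=[0,1]^n$, and write $Q^n_k$ for its $k$-skeleton. We refer to faces of dimensions $1$ and $2$ as \emph{edges} and \emph{squares}. The random complex $Q_2(n,p)$ consists of the whole graph $Q^n_1$ together with a random set of squares, each chosen independently with probability $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

The model has two predecessors. One is the random subgraph of $Q^n_1$. Its connectivity threshold is $p=1/2$, by Burtin \cite{Burtin} and Erd\H{o}s--Spencer \cite{ES}, and Bollob\'as \cite{Bollobas} showed that w.h.p.\ it becomes connected just as its last isolated vertex disappears. The other is the random simplicial $2$-complex of Linial and Meshulam. There the first homology vanishes at $p=2\log n/n$ \cite{LM,LP}, while the fundamental group survives until $p$ is about $n^{-1/2}$ \cite{BHK,LuriaPeled}.

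Kahle, Paquette, and Rold\'an \cite{KPR} discovered that in $Q_2(n,p)$ there is no such gap.

\begin{theorem}[\cite{KPR}]\label{thm:threshold}
Fix $p$, and let $Q\sim Q_2(n,p)$. If $p>1/2$, then w.h.p.\ $Q$ is simply connected. If $p\le 1/2$, then w.h.p.\ $H_1(Q;\Z)\neq 0$.
\end{theorem}

An edge of a complex $Y$ is \emph{maximal} if no square of $Y$ contains it. Let $N(Y)$ be the number of maximal edges, and let $F_N$ be the free group of rank $N$. The main theorem of \cite{KPR}, from which Theorem \ref{thm:threshold} follows, is the case $Y=Q$ of the next statement. Our purpose is to give it a short proof.

\begin{theorem}\label{thm:free}
Fix $1-1/\sqrt2<p<1$, and let $Q\sim Q_2(n,p)$. Then w.h.p.\ every complex $Y$ with $Q\subseteq Y\subseteq Q^n_2$ satisfies
\[
\pi_1(Y)\cong F_{N(Y)}.
\]
\end{theorem}

Allowing all $Y\supseteq Q$ costs nothing, and it lets $p$ vary. Give the squares independent uniform labels in $[0,1]$, and let $Q_p\sim Q_2(n,p)$ be the complex whose squares are those with label at most $p$. We recover two more results of \cite{KPR}.

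\begin{corollary}\label{cor:poisson}
Fix $c\in\R$, and let $p=\frac12\bigl(1+\frac{\log n+c}{n}\bigr)$. Then w.h.p.\ $\pi_1(Q_p)$ is free, and the Betti number $\beta_1(Q_p)$ converges in law to a Poisson variable of mean $e^{-c}$.
\end{corollary}

\begin{corollary}\label{cor:hitting}
With high probability, the three conditions
\[
\pi_1(Q_p)=0,\qquad H_1(Q_p;\Z)=0,\qquad N(Q_p)=0
\]
hold for exactly the same $p\in[0,1]$. In particular, their hitting times agree.
\end{corollary}

For small $p$, other groups appear as free factors \cite[Theorem 1.7]{KPR}. This too has a short proof, which is independent of the rest.

\begin{theorem}\label{thm:factor}
Fix a connected subcomplex $T$ of some $Q^k_2$, with $e(T)\geq1$ edges, and fix $0<p<1-2^{-1/e(T)}$. For $Q\sim Q_2(n,p)$, w.h.p.\ $\pi_1(T)$ is a free factor of $\pi_1(Q)$.
\end{theorem}

Finally, let $Q_d(n,p)$ consist of $Q^n_{d-1}$ and of $d$-faces chosen independently with probability $p$. This model is proposed for further study in \cite{KPR}, and our proof applies to it with different constants.

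\begin{theorem}\label{thm:higher}
Fix $d\ge2$ and $1-1/\sqrt2<p<1$. For $Q\sim Q_d(n,p)$, w.h.p.\ $H_{d-1}(Q;\Z)\cong\Z^N$, where $N$ counts the $(d-1)$-faces lying in no $d$-face of $Q$.
\end{theorem}

\subsection*{Discussion}

The only earlier proof of the main theorem that we know is the one in \cite{KPR}. It runs an algorithm for contracting $4$-cycles in three stages. The first stage studies bond percolation on $\binom n2$ auxiliary hypercubes. It excludes components of intermediate size, using an edge-isoperimetric inequality and a count of connected sets, and shows that the large components consist of contractible cycles. The second stage applies this twice, once to components and once to ``quasicomponents,'' to contract each $4$-cycle whose edges all have large degree. The third treats the edges of small degree one at a time, by cutting out a ``bubble'' around each and applying van Kampen's theorem.

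Several of our ingredients come from that proof. These are the division of edges into light and heavy, the deformation of $4$-cycles across $3$-cubes, and the separation of light edges; our Lemma \ref{lem:light} is their Lemma 3.10, with the same first moment argument. Our Lemma \ref{lem:heavy} is a version of their Lemma 3.4. As they do in their second stage, we reserve a few directions in which the edges of a given square are covered, and use the other directions as independent trials.

There are two new points. First, a successful trial here produces an entire null-homotopy, made of $25$ squares. In \cite{KPR} it shows only that certain percolation clusters are not too small. So all the analysis of those clusters can be dropped. What remains is the fact that, in a dense Erd\H{o}s--R\'enyi graph, four given sets of large constant size are very likely to have a common neighbor. Second, we cover each maximal edge by one extra square and then collapse those squares away. This replaces the bubbles and the induction.

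For random subgraphs of the cube, McDiarmid, Scott, and Withers \cite{MSW} likewise begin by connecting the vertices of large degree. Diskin and Krivelevich \cite{DK} give a short proof of the theorem of Bollob\'as by isoperimetry and sprinkling. Like them, we obtain the hitting time from a monotone statement at a single $p<1/2$.

\subsection*{Overview and organization}

Section \ref{sec:prelim} sets up notation, counts maximal edges, and derives Theorem \ref{thm:threshold} and the two corollaries from Theorem \ref{thm:free}. Section \ref{sec:proof} proves Theorem \ref{thm:free}, using only Section \ref{sec:null}. Theorems \ref{thm:factor} and \ref{thm:higher} are proved in Sections \ref{sec:factor} and \ref{sec:higher}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Star notation and null squares}\label{sec:null}

We assume throughout that $n$ is large. A face of $Q^n$ is a word in $\{0,1,*\}^n$, and its dimension is its number of stars. Its \emph{facets} are obtained by changing one star to $0$ or $1$. If a face $f$ has no star in position $j$, let $f\times j$ be the face obtained by putting a star there, and let $f+j$ be the face obtained by flipping that entry. Thus an edge $e$ lies in the $n-1$ squares $e\times j$. Two distinct edges lie in at most one common square.

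Let $Y$ be a complex with $Q^n_1\subseteq Y\subseteq Q^n_2$. Call a square of $Q^n$ \emph{null in $Y$} if its boundary $4$-cycle is null-homotopic in $Y$. The squares of $Y$ are null, and a null square stays null when $Y$ grows.

\begin{lemma}\label{lem:cube}
\leavevmode
\begin{enumerate}[(a)]
\item If five facets of a $3$-face are null in $Y$, then so is the sixth.
\item If every square of $Q^n$ is null in $Y$, then $Y$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $Q^n_1\to Y$ extends continuously over every null square. In (a), the five facets form a disk with the same boundary as the sixth. In (b), the surjection $\pi_1(Q^n_1)\to\pi_1(Y)$ factors through $\pi_1(Q^n_2)=\pi_1(Q^n)=0$.
\end{proof}

\subsection{Counting maximal edges}\label{sec:maximal}

Let $N=N(Q_p)$ and
\[
\lambda=\E N=n2^{n-1}(1-p)^{n-1}.
\]
For $p=p(n)\le 2/3$ and each fixed $r$, we have the routine estimate
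\begin{equation}\label{eq:moments}
\E\bigl[N(N-1)\cdots(N-r+1)\bigr]=(1+o(1))\lambda^r.
\end{equation}
Indeed, $r$ distinct edges are all maximal with probability $(1-p)^{r(n-1)-s}$, where $0\le s\le\binom r2$, and $s=0$ unless two of them lie in a common square of $Q^n$. An edge shares a square with only $3(n-1)$ others, so $s=0$ for all but an $O(2^{-n})$ fraction of the $r$-tuples. For the remaining tuples, $(1-p)^{-s}$ is bounded.

We also note that
\begin{equation}\label{eq:obstruction}
N(Q_p)>0\quad\Longrightarrow\quad H_1(Q_p;\Z)\ne0,
\end{equation}
because a maximal edge occurs in some $4$-cycle but in the boundary of no $2$-chain.

\begin{proof}[Proof of Theorem \ref{thm:threshold} and Corollaries \ref{cor:poisson} and \ref{cor:hitting}]
Since $1/3>1-1/\sqrt2$, we may apply Theorem \ref{thm:free} to $Q_{1/3}$. So w.h.p.
\begin{equation}\label{eq:process}
\pi_1(Q_p)\cong F_{N(Q_p)}\quad\text{for all } p\ge1/3.
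\end{equation}
For fixed $p>1/2$ we have $\lambda\to0$, so w.h.p.\ $N=0$ and $\pi_1(Q_p)=0$. For $p\le1/2$ we have $\lambda\ge n$, so \eqref{eq:moments} gives $\operatorname{Var}N=o(\lambda^2)$. Then w.h.p.\ $N>0$ by Chebyshev's inequality, and \eqref{eq:obstruction} applies. This proves Theorem \ref{thm:threshold}.

In Corollary \ref{cor:poisson} we have $\lambda\to e^{-c}$. By \eqref{eq:moments} and the method of moments, $N$ is asymptotically Poisson with this mean, and \eqref{eq:process} gives the claim.

In Corollary \ref{cor:hitting}, the three conditions are equivalent for all $p\ge1/3$ by \eqref{eq:process}. With high probability $N(Q_{1/3})>0$, and then by \eqref{eq:obstruction} all three fail for all $p\le1/3$.
\end{proof}

\section{Contracting the $4$-cycles}\label{sec:proof}

Fix $p\in(0,1)$, let $Q\sim Q_2(n,p)$, and fix a positive integer $m$ with
\[
4(1-p^{13})^m\le 1/3 .
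\]
An edge is \emph{heavy} if it lies in at least $m$ squares of $Q$, and \emph{light} otherwise.

\subsection{Step 1: one good direction is enough}

\begin{lemma}\label{lem:heavy}
With high probability, every square of $Q^n$ whose four edges are heavy is null in $Q$.
\end{lemma}

\begin{proof}
There are fewer than $n^22^n$ squares. By symmetry, it suffices to show that
\[
\sigma=(*,*,0,\dots,0)
\]
has probability $O(3^{-n})$ of having four heavy edges without being null.

Define the \emph{support} of a face to be the set of positions in $\{3,\dots,n\}$ where its entry is not $0$. Each pair $\{j,k\}$ is the support of exactly $13$ squares: there are $1$, $8$, and $4$ of them with respectively zero, one, and two stars in positions $j,k$. Say that $j$ and $k$ are \emph{joined} if all $13$ belong to $Q$. A square has only one support, so different pairs are joined independently, each with probability $p^{13}$.

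Condition on the squares whose support has at most one element. This leaves the law of the joins unchanged, and it reveals every square containing an edge of $\sigma$. We may assume that the edges of $\sigma$ are heavy and that $\sigma$ is not in $Q$. For each edge $e$ of $\sigma$, choose a set $K_e\subseteq\{3,\dots,n\}$ of $m$ positions $k$ for which $e\times k$ is in $Q$. These four sets may overlap. Let $K$ be their union.

Call $j\in\{3,\dots,n\}\setminus K$ \emph{good} if it is joined to an element of each $K_e$. A given $j$ fails to be good with probability at most $4(1-p^{13})^m\le1/3$. Different $j$ involve different pairs, so these events are independent. The probability that no $j$ is good is therefore at most $3^{-(n-2-4m)}=O(3^{-n})$.

It remains to check that if some $j$ is good, then $\sigma$ is null. We use Lemma \ref{lem:cube}(a) in three ways.
\begin{enumerate}[(i)]
\item Let $e$ be an edge of $\sigma$, and take $k\in K_e$ joined to $j$. Every facet of $e\times j\times k$ other than $e\times j$ and $e\times k$ has support $\{j,k\}$, and so is in $Q$. The facet $e\times k$ is also in $Q$. Hence $e\times j$ is null.
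\item Take any $k$ joined to $j$. Every facet of $(\sigma+j)\times k$ other than $\sigma+j$ has support $\{j,k\}$, and so is in $Q$. Hence $\sigma+j$ is null.
\item The facets of $\sigma\times j$ other than $\sigma$ are $\sigma+j$ and the squares $e\times j$. Hence $\sigma$ is null. \qedhere
\end{enumerate}
\end{proof}

This already settles the case $p>1/2$. There the expected number of light edges is at most $n^{O(1)}2^n(1-p)^n\to0$, so w.h.p.\ every square is null and $Q$ is simply connected.

\subsection{Step 2: light edges keep apart}

\begin{lemma}\label{lem:light}
If $p>1-1/\sqrt2$, then w.h.p.\ each $3$-face of $Q^n$ has at most one light edge.
\end{lemma}

\begin{proof}
Given two distinct edges, fix $2n-3$ squares that each contain at least one of them. If both edges are light, then at most $2m$ of these squares are in $Q$. This has probability at most
\[
\binom{2n-3}{2m}(1-p)^{2n-3-2m}=O\bigl(n^{2m}(1-p)^{2n}\bigr).
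\]
Only $O(n^32^n)$ pairs of edges lie in a common $3$-face, and $2(1-p)^2<1$.
\end{proof}

\subsection{Step 3: cover and collapse}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Suppose that $Q$ satisfies the conclusions of Lemmas \ref{lem:heavy} and \ref{lem:light}, and let $Q\subseteq Y\subseteq Q^n_2$. The words light and heavy still refer to $Q$. Let $e_1,\dots,e_N$ be the maximal edges of $Y$. Choose any square $\sigma_i$ of $Q^n$ containing $e_i$, and put
\[
Y^+=Y\cup\sigma_1\cup\dots\cup\sigma_N.
\]

We claim that every square $\sigma$ is null in $Y^+$. By Lemma \ref{lem:heavy}, we may assume that $\sigma$ has a light edge $e$. Since $Y^+$ has no maximal edges, some square $\tau$ of $Y^+$ contains $e$. If $\tau=\sigma$, we are done. Otherwise $\sigma$ and $\tau$ span a $3$-face, whose only light edge is $e$. Its other four facets do not contain $e$, so they are null by Lemma \ref{lem:heavy}. Since $\tau$ is null too, so is $\sigma$. By Lemma \ref{lem:cube}(b), $Y^+$ is simply connected.

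Let $X$ be $Y$ with the interiors of $e_1,\dots,e_N$ removed. The $e_i$ are light, so no square contains two of them. Hence $\sigma_i$ is the only square of $Y^+$ containing $e_i$, and its other three edges lie in $X$. Pushing each $\sigma_i$ from $e_i$ onto those three edges is a deformation retraction of $Y^+$ onto $X$. So $X$ is connected and simply connected. As $Y$ is obtained from $X$ by attaching $N$ edges, $\pi_1(Y)\cong F_N$.
\end{proof}

\section{Free factors for general $p$}\label{sec:factor}

In \cite{KPR}, Theorem \ref{thm:factor} is deduced from a decomposition of the whole group $\pi_1(Q)$. To exhibit one factor, it is enough to find a copy of $T$ whose edges lie in no further squares.

\begin{proof}[Proof of Theorem \ref{thm:factor}]
For each $x\in\{0,1\}^{n-k}$ with an even number of ones, let $T_x=T\times\{x\}\subseteq Q^k\times Q^{n-k}$. Let $A_x$ be the event that the squares of $Q$ containing an edge of $T_x$ are precisely the squares of $T_x$. If $T$ has $s$ squares, then $A_x$ has probability at least $p^s(1-p)^{e(T)n}$.

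A square containing an edge of $T_x$ has at most one star among its last $n-k$ entries, whereas any two of our words $x$ differ in at least two positions. So the events $A_x$ depend on disjoint sets of squares, and are independent. The probability that none occurs is at most
\[
\exp\bigl(-2^{n-k-1}p^s(1-p)^{e(T)n}\bigr),
\]
which tends to $0$ because $2(1-p)^{e(T)}>1$.

Suppose that $A_x$ occurs, and extend a spanning tree of $T_x$ to one of $Q^n_1$. This gives a presentation of $\pi_1(Q)$, with a generator for each edge outside the tree and a relator for each square of $Q$. The generators and relators coming from $T_x$ present $\pi_1(T)$, and no other relator involves these generators. Hence $\pi_1(T)$ is a free factor.
\end{proof}

For a given $p$, the hypothesis bounds $e(T)$, and so allows only finitely many isomorphism types of $T$. Thus w.h.p.\ the conclusion holds for all of them at once.

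\section{Higher dimensions}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
In Sections \ref{sec:null} and \ref{sec:proof}, replace edges, squares, and $3$-faces by faces of dimensions $d-1$, $d$, and $d+1$. Call a $d$-face null in $Y$ if its boundary is zero in $H_{d-1}(Y;\Z)$. If all but one of the facets of a $(d+1)$-face are null, then so is the last, since $\partial\partial=0$ and the incidence numbers are $\pm1$. If all $d$-faces are null, then $H_{d-1}(Y;\Z)=0$, since $Q^n$ is acyclic. These two facts replace Lemma \ref{lem:cube}.

In Lemma \ref{lem:heavy}, let $\sigma$ consist of $d$ stars followed by zeros, and take supports in $\{d+1,\dots,n\}$. Each pair is now the support of $b=1+4d+4\binom d2$ faces of dimension $d$. Since $\sigma$ has $2d$ facets, we choose $m$ with $2d(1-p^b)^m\le1/3$. The probability that no $j$ is good is at most $3^{-(n-d-2dm)}$, there are fewer than $n^d2^n$ choices of $\sigma$, and (i)--(iii) are unchanged. In Lemma \ref{lem:light}, replace $2n-3$ by $2(n-d+1)-1$, and $O(n^32^n)$ by $O(n^{d+1}2^n)$.

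Step 3 with $Y=Q$ now shows that w.h.p.\ $H_{d-1}(Y^+)=0$ and $Y^+$ deformation retracts onto $X$. Also $\widetilde H_{d-2}(Y^+)=0$, because $Y^+$ has $(d-1)$-skeleton $Q^n_{d-1}$. So both groups vanish for $X$, and the exact sequence of the pair $(Q,X)$ gives
\[
H_{d-1}(Q;\Z)\cong H_{d-1}(Q,X;\Z)\cong\Z^N. \qedhere
\]
\end{proof}

\end{document}
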